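\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\sO{{\mathcal O}}
\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sC{{\mathcal C}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sR{{\mathcal R}}
\newcommand\sT{{\mathcal T}}
\newcommand\sV{{\mathcal V}}
\newcommand\rr{{\mathbf R}}
\newcommand\rc{{\mathbf C}}
\newcommand\rd{{\mathbf D}}
\newcommand\rp{{\mathbf P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
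\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\subjclass[2020]{14F08, 14D06, 14E05}
\keywords{Fully faithful functors, irrational pencils, fibrations, irregular varieties, Mukai pairing}

\title[Derived embeddings and fibrations]{Derived embeddings and fibrations over curves and irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A derived equivalence of smooth projective complex varieties is known to preserve fibrations onto curves of genus at least two. We show that a fully faithful functor $\rd(X)\to\rd(Y)$ already does so if $X$ and $Y$ have the same dimension and $X$ is not uniruled, if they have the same dimension at most three, or if $X$ carries a non-zero holomorphic form of degree at least $\dim Y-1$. The same holds for fibrations onto all varieties of general type that are finite over an abelian variety. The numerical bounds are optimal, and uniruled varieties must be excluded: we embed the derived category of a fourfold fibered over a curve of any given genus $g\geq2$ into that of a rational fourfold.
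\end{abstract}
\maketitle

\section{Introduction}

Let $\rd(X)$ be the bounded derived category of coherent sheaves on a smooth projective complex variety $X$. Blow-ups, standard flips and projective bundles give rise to fully faithful functors $\rd(X)\to\rd(Y)$ that are not equivalences. These operations leave unchanged the fibrations of a variety over curves of genus at least two. In this paper we study when an arbitrary fully faithful functor has the same property.

We start with curves. For $g\geq 2$ let $F_X^g$ be the set of \emph{irrational pencils of genus $g$} of $X$, that is, of surjective morphisms with connected fibers onto smooth projective curves of genus $g$, up to isomorphisms of the base. Lombardi \cite[Theorem 1]{Lom} proved that an equivalence $\rd(X)\simeq\rd(Y)$ induces base-preserving bijections $F_X^g\to F_Y^g$. Our first result weakens the hypothesis to full faithfulness. Recall that the existence of a fully faithful functor $\rd(X)\to\rd(Y)$ forces $\dim X\leq\dim Y$ (\emph{cf}. \cite{Ola}).

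\begin{theorem}\label{thm1}
Let $X$ and $Y$ be smooth projective complex varieties of positive dimension, and let $\Phi\colon\rd(X)\to\rd(Y)$ be a fully faithful exact functor. Assume one of the following:
\begin{itemize}
\item[(a)] the image of $\Phi$ contains the skyscraper sheaf of a point (for instance, $\Phi$ is an equivalence);
\item[(b)] $\dim X=\dim Y$ and $X$ is not uniruled;
\item[(c)] $h^{0,p}(X)\neq0$ for some $p\geq\dim Y-1$;
\item[(d)] $\dim X=\dim Y\leq3$, or $X$ is an irregular surface and $Y$ is a threefold.
\end{itemize}
Then for every $g\geq2$ the functor $\Phi$ induces a bijection $F_X^g\to F_Y^g$ under which corresponding pencils have isomorphic bases.
\end{theorem}

We turn to bases of arbitrary dimension. Let $\sV$ be the class of normal projective varieties of positive dimension that admit a finite morphism to an abelian variety and whose resolutions are of general type. We write $\Sur(X,V)$ for the set of surjective morphisms $X\to V$.

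\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, for every $V\in\sV$ there is a bijection
$$\Phi^*\colon\Sur(Y,V)\longrightarrow\Sur(X,V).$$
It is characterized by the equality $(\Phi^*h)(x)=h(y)$ for all points $(x,y)$ in the support of the kernel of $\Phi$. Moreover, $h$ has connected fibers if and only if $\Phi^*h$ does.
\end{theorem}

The closest earlier result is due to Caucci and Lombardi \cite{CL}. Building on \cite{CLP}, they proved that \emph{equivalences} preserve the fibrations onto varieties of general type and maximal Albanese dimension, up to birational maps of the base. Such a fibration $X\to V$ has a canonical representative with base in $\sV$, the Stein factorization of $X\to\Alb(\widetilde V)$, where $\widetilde V$ is a resolution of $V$. Hence Theorem \ref{thm2} extends their bijection, and with it those of \cite[Theorems 2 and 3]{Lom}, to fully faithful functors.

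In view of (b) and (d), one might expect the equality $\dim X=\dim Y$ to suffice. This fails from dimension four on.

\begin{theorem}\label{thm3}
Let $Q=\rp^1\times\rp^1$, let $X_1=\rp_Q(\sO_Q\oplus\omega_Q)$, and let $C$ be a hyperelliptic curve of genus $g\geq2$. Then there exist a smooth projective rational fourfold $Y$ and a fully faithful functor $\rd(X_1\times C)\to\rd(Y)$.
\end{theorem}

In \S\ref{secsharp} we check that uniruled varieties must be excluded from (b) in every dimension at least four, and that the bounds in (c) and (d) are optimal. We also point out there a case that remains open.

The proofs in \cite{Lom} and \cite{CL} rest on Rouquier's isomorphism, which has no counterpart for embeddings. In one direction there is a substitute: the image of $\Phi$ is stable under $\Pic^0(Y)$, as discovered by Kawatani and Okawa \cite{KO} and developed by Pirozhkov \cite{Pir}. Together with the support argument of \cite{Lom}, this carries fibrations from $Y$ to $X$. The difficulty lies in the other direction. Under (b) and (c) we prove that the image of $\Phi$ contains either a skyscraper sheaf or a line bundle on a fiber of a ruling of $Y$, and we then study the preimages of these objects. When $\dim X=\dim Y$ and $p_g(X)>0$, the existence of the skyscraper sheaf follows from \cite{KO}; see also the work of Li, Lin and Zhao \cite{LLZ}. For (b) we replace the canonical form by a singular metric on $\omega_X$, and for (c) we use the Mukai pairing. For (d) we compare signatures of this pairing, a method applied to equivalences by Abuaf \cite{Ab}.

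\section{Background material}

\subsection{Notation}
We work over $\rc$. Varieties are irreducible, and a \emph{fibration} is a surjective morphism with connected fibers. The dual of an abelian variety $A$ is $\widehat A$, and $q(X)=h^{0,1}(X)$. Tensor products and restrictions of complexes are derived. We regard an object $\sG\in\rd(T\times M)$ as the family of its restrictions $G_t\in\rd(M)$, for $t\in T$. The fiber of $\Supp\sG$ over $t$ is $\Supp G_t$, and an object $G$ with $\Hom(G,G)=\rc$ has connected support (\cite[Lemmas 3.29 and 3.9]{Huy}).

Let $V\in\sV$. As $V$ contains no rational curves, any rational map from a smooth projective variety to $V$ is a morphism (\cite[Corollary 1.5]{KM}). As $V$ is of general type, so is every positive-dimensional subvariety through a very general point of $V$. Finally, normal finite covers of $V$ belong to $\sV$.

\subsection{Fully faithful functors}\label{secff}
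From now on $\Phi\colon\rd(X)\to\rd(Y)$ is fully faithful, $n=\dim X$ and $m=\dim Y$. By \cite[Theorem 2.2]{Or1} the functor $\Phi$ has a kernel $\sE\in\rd(X\times Y)$. Let $p_1,p_2$ be the projections of $X\times Y$, and set
$$Z=\Supp\sE,\qquad E_x=\Phi(\sO_x),\qquad Z_x=\Supp E_x.$$
Each $Z_x$ is non-empty and connected. The adjoints $\Phi^R$ and $\Phi^L$ have kernels
$$\sE^R=\sE^\vee\otimes p_1^*\omega_X[n],\qquad\sE^L=\sE^\vee\otimes p_2^*\omega_Y[m],$$
and the units and counits are induced by morphisms of kernels (\cite{CW}).

We denote by $\sA$ the essential image of $\Phi$, and set $\sB=\ker\Phi^R$. An object $F$ lies in $\sA$ if and only if $\RHom(F,\sB)=0$. This can be tested on a single generator of $\sB$, so that belonging to $\sA$ is an open condition in families.

\begin{lemma}\label{graph}
Let $h\colon Y\to V$ be a morphism to a projective variety that contracts each $Z_x$ to a point. Then there is a unique morphism $\Phi^*h\colon X\to V$ such that $(\Phi^*h)\circ p_1=h\circ p_2$ on $Z$.
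\end{lemma}

\begin{proof}
The image of $Z$ in $X\times V$, with its reduced structure, is proper and bijective over $X$. By Zariski's Main Theorem it is the graph of a morphism.
\end{proof}

\subsection{The Mukai pairing}\label{secmukai}
Let $M$ be smooth and projective, with $c_1=c_1(M)$, and fix $k\geq0$. We write the elements of $\sH_k(M)=\bigoplus_aH^{k+a,a}(M)$ as $v=\sum v_a$. Set
$$[u,u']=(\sqrt{-1})^{k^2}\,u\wedge\overline{u'},\qquad\beta_M(v)=\sum_{a,b}(-1)^a\int_Me^{c_1/2}\,[v_a,v_b].$$
Up to a factor depending only on $k$, the number $\beta_M(v)$ is the Mukai pairing of $v$ and $\overline v$.

The cohomological transform $\Phi^H$ is defined over $\mathbf Q$ and maps $\sH_k(X)$ to $\sH_k(Y)$. Its right adjoint for the Mukai pairing is $(\Phi^R)^H$ (\emph{cf}. \cite[\S5.2]{Huy}, in particular the computation proving Proposition 5.44). Since $\Phi^R\Phi\simeq{\rm id}$, the map $\Phi^H$ is injective and
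\begin{equation}\label{isometry}
\beta_Y(\Phi^Hv)=\beta_X(v).
\end{equation}
The class $[v_b,v_a]$ is the conjugate of $[v_a,v_b]$. Thus the terms with $a+b$ even give the real part of $\beta_M$, and the others give the imaginary part:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\dim M&{\rm Re}\,\beta_M(v)&{\rm Im}\,\beta_M(v)\\ \hline
k&\int[v_0,v_0]&0\\
k+1&\frac12\int c_1[v_0,v_0]&2\,{\rm Im}\int[v_0,v_1]\\
k+2&\frac18\int c_1^2[v_0,v_0]+2\,{\rm Re}\int[v_0,v_2]-\int[v_1,v_1]&{\rm Im}\int c_1[v_0,v_1]
\end{array}
\end{equation}
Note that $v_0$ is a holomorphic $k$-form, so that $[v_0,v_0]$ is a closed semipositive form.

\section{Supports and fibrations}

\subsection{A trace lemma}
Let $T$ be a smooth affine variety and $M$ a smooth projective variety, both of dimension $n$. For $t\in T$ choose a generator $u_t$ of $\Ext^n(\sO_t,\sO_t)\simeq\rc$. The integral functor with kernel $\sG\in\rd(T\times M)$ sends $u_t$ to a class $u_t(\sG)\in\Ext^n(G_t,G_t)$. Given a morphism $\theta\colon\sG\to\sG\otimes\omega_M$, we define
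$$\tau_t(\sG,\theta)=\tr\big(\theta_t\circ u_t(\sG)\big)\in H^n(M,\omega_M)\simeq\rc.$$
This is the Serre duality pairing of $\theta_t$ and $u_t(\sG)$. The next lemma is modeled on Mumford's treatment of the forms induced by families of zero-cycles \cite{Mum}.

\begin{lemma}\label{trace}
Suppose that $\theta$ acts nilpotently on the cohomology sheaves of $\sG$ over $T\times M'$, for some dense open subset $M'\subset M$. Then $\tau_t(\sG,\theta)=0$ for general $t\in T$.
\end{lemma}

\begin{proof}
By taking an injective resolution, we may assume that $\sG$ is a complex of quasi-coherent sheaves and that $\theta$ is a map of complexes. As $T$ is affine, $u_t$ is a map of complexes $P\to P[n]$, where $P$ is a finite locally free resolution of $\sO_t$. The object $G_t$ is the termwise direct image of $\sG\otimes P$. This construction is exact in $\sG$, and it represents $\theta_t\circ u_t(\sG)$ by a map of complexes that is functorial in the pair $(\sG,\theta)$. The additivity of traces for filtered perfect complexes (\cite[Chapter V, \S3.7]{Ill}) shows that $\tau_t$ is additive on short exact sequences of such pairs.

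By truncation we reduce to the case of a coherent sheaf $\sG$. The kernels of the iterates of $\theta$ form a finite increasing chain, on whose graded pieces $\theta$ vanishes. The quotient of $\sG$ by the largest kernel is zero on $T\times M'$. So it is enough to prove the following statement: if $D\subsetneq M$ is closed and $\sG$ is a coherent sheaf supported on $T\times D$, then for any $\theta$ we have $\tau_t(\sG,\theta)=0$ for general $t$.

We use Noetherian induction on $D$. By filtering $\sG$ by products of the ideals of the components of $D$, we may assume that $D$ is integral and that $\sG$ is an $\sO_{T\times D}$-module. Let $\widetilde D\to D$ be a resolution, let $\rho\colon T\times\widetilde D\to T\times M$ be the induced morphism, and let $(\widetilde\sG,\widetilde\theta)$ be the non-derived pullback of $(\sG,\theta)$. The kernel and the cokernel of $\sG\to\rho_*\widetilde\sG$, and the sheaves $R^j\rho_*\widetilde\sG$ with $j>0$, are supported on $T\times D'$ for some $D'\subsetneq D$. By additivity and induction,
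$$\tau_t(\sG,\theta)=\tau_t(\rr\rho_*\widetilde\sG,\rr\rho_*\widetilde\theta)\quad\mbox{for general }t.$$
The class $u_t(\rr\rho_*\widetilde\sG)$ is the direct image of a class in $\Ext^n_{\widetilde D}(\widetilde G_t,\widetilde G_t)$. For general $t$ the object $\widetilde G_t$ is a sheaf, and this group vanishes because $\dim\widetilde D<n$.
\end{proof}

\begin{cor}\label{dominant}
If $u_t(\sG)\neq0$ for all $t$, then some irreducible component of $\Supp\sG$ dominates both $T$ and $M$.
\end{cor}

\begin{proof}
Otherwise, after shrinking $T$, the object $\sG$ vanishes on $T\times M'$ for a dense open subset $M'$. Shrinking $T$ further, by generic base change we find morphisms $\theta_1,\ldots,\theta_s\colon\sG\to\sG\otimes\omega_M$ whose restrictions span $\Hom(G_t,G_t\otimes\omega_M)$ for all $t$. Lemma \ref{trace} and Serre duality give $u_t(\sG)=0$ for general $t$, a contradiction.
\end{proof}

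\subsection{Separated objects}

\begin{defn}
An object $G\in\rd(M)$ is \emph{separated} if $\Hom(G,G)=\rc$ and, for every $\alpha\in\Pic^0(M)$, either $G\otimes\alpha\simeq G$ or $\RHom(G,G\otimes\alpha)=0$.
\end{defn}

\begin{defn}
Let $r\in\{0,1\}$. An \emph{$r$-ruling} of $Y$ is a smooth proper morphism $\pi\colon Y^\circ\to B$ with fibers isomorphic to $\rp^r$, where $Y^\circ\subset Y$ is a dense open subset and $B$ is smooth and affine. A \emph{fiber sheaf} of $\pi$ is a line bundle on a fiber, regarded as a sheaf on $Y$. For $r=0$ this is a skyscraper sheaf.
\end{defn}

Being a fiber sheaf of $\pi$ is an open condition in families of objects of $\rd(Y)$. Indeed, the nearby members form a flat family of pure sheaves supported in $Y^\circ$ (\emph{cf}. \cite[Lemma 3.31]{Huy} and \cite[Proposition 2.3.1]{HL}). As $B$ is affine, each of them is supported on finitely many fibers, and its Hilbert polynomial forces it to be a line bundle on a single fiber.

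Part (i) of the next lemma is a form of the rigidity theorem of \cite{KO}.

\begin{lemma}\label{separated}
{\rm (i)} There is an algebraic action of $\Pic^0(Y)$ on $X$ such that $E_{\alpha\cdot x}\simeq E_x\otimes\alpha$. In particular, every $E_x$ is separated.

{\rm (ii)} If $G\in\rd(X)$ and $\Phi(G)$ is a fiber sheaf, then $G$ is separated.
\end{lemma}

\begin{proof}
(i) Consider the pairs $(\alpha,x)$ such that $E_x\otimes\alpha\in\sA$ and $\Phi^R(E_x\otimes\alpha)$ is a skyscraper sheaf. They form an open set containing $\{0\}\times X$, and hence containing $\Omega\times X$ for a Zariski neighborhood $\Omega$ of $0$. Since $\Omega+\Omega=\Pic^0(Y)$, all pairs have this property. The resulting family of skyscraper sheaves defines a morphism $\Pic^0(Y)\times X\to X$. It is an action, and $E_x$ is separated, because $\RHom(E_x,E_{x'})=0$ for $x\neq x'$.

(ii) For $\alpha$ in a Zariski neighborhood $\Omega$ of $0$ in $\Pic^0(X)$, the objects $\Phi(G\otimes\alpha)$ are fiber sheaves with the same Hilbert polynomial. Any two of them are isomorphic or have disjoint supports. The claim follows since $\Omega-\Omega=\Pic^0(X)$.
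\end{proof}

We will use Mukai's lemma in the same way as \cite{Lom}.

\begin{lemma}\label{mukai}
Let $a\colon M\to A$ be a morphism to an abelian variety, and let $G\in\rd(M)$ satisfy $\Hom(G,G)=\rc$. Then $G\otimes a^*\alpha\simeq G$ for all $\alpha\in\widehat A$ if and only if $a(\Supp G)$ is a point.
\end{lemma}

\begin{proof}
If $a(\Supp G)$ is a point, then each $a^*\alpha$ is trivial near $\Supp G$. Conversely, let $L$ be sufficiently ample. The sheaf $a_*(H^j(G)\otimes L)$ has support $a(\Supp H^j(G))$ and is invariant under tensoring by $\widehat A$. Its support is therefore finite by \cite[Lemma 3.3]{Muk}. As $\Supp G$ is connected, its image is a point.
\end{proof}

The following proposition is related to the description of point objects on abelian varieties in \cite{dJO}.

\begin{prop}\label{key}
Let $f\colon M\to V$ be a morphism with $V\in\sV$, and let $G\in\rd(M)$ be separated. If $W=f(\Supp G)$ contains a very general point of $V$, then $W$ is a point.
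\end{prop}

\begin{proof}
Let $b\colon V\to A$ be a finite morphism to an abelian variety, and let $K\subset\widehat A$ be the stabilizer of $G$. This subgroup is closed, since it is the locus where $\RHom(G,G\otimes f^*b^*\alpha)\neq0$. Choose an abelian subvariety $K'\subset\widehat A$ complementary to the identity component $K^0$. By duality we get an isogeny $A\to A_0\times A'$ with $\widehat{A_0}=K^0$ and $\widehat{A'}=K'$. By Lemma \ref{mukai} the image of $W$ in $A_0$ is a point. Hence the morphism $b'\colon V\to A'$ is finite on $W$.

Set $N=\rr(b'\circ f)_*(G^\vee\otimes G)$. We have $\rr\Gamma(N\otimes\alpha)=0$ for all $\alpha\in K'$ outside the finite set $K\cap K'$, so the Fourier--Mukai transform of $N$ has finite support. This transform matches sheaves of finite length with homogeneous vector bundles (\cite[Example 3.2]{Muk}). Thus the cohomology sheaves of $N$ are homogeneous bundles. Moreover, kernels and cokernels of maps of homogeneous bundles are again homogeneous bundles.

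The sheaf $\sR=R^0f_*(G^\vee\otimes G)$ is a coherent $\sO_V$-algebra. Its support is $W$, since the identity of $G$ is non-zero near every point of $\Supp G$. As $b'$ is finite on $W$, we have $b'_*\sR=H^0(N)$. The center $\sC$ of $b'_*\sR$ is the kernel of the commutator map $H^0(N)\to\sE nd(H^0(N))$, so it is homogeneous. It is the direct image of the center of $\sR$, which gives a finite surjection $\Spec_{A'}\sC\to W$.

The trace form $\sC\to\sC^\vee$ has constant rank, being a map of homogeneous bundles. Hence its kernel is a subbundle whose fibers are the nilradicals of the fibers of $\sC$, and the quotient of $\sC$ by this kernel is an \'etale algebra. It follows that $(\Spec_{A'}\sC)_{\rm red}$ is a disjoint union of abelian varieties of dimension $\dim A'$. So $W$ is a union of images of such varieties under finite morphisms. If $\dim A'>0$, none of these images is of general type, which contradicts the hypothesis. Thus $W$ is finite and connected.
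\end{proof}

\subsection{Fibrations}
We first move morphisms from $Y$ to $X$.

\begin{prop}\label{down}
Suppose that $p_2(Z)=Y$, and let $V\in\sV$. Then every $h\in\Sur(Y,V)$ contracts each $Z_x$ to a point, and Lemma \ref{graph} defines an injection $\Phi^*\colon\Sur(Y,V)\to\Sur(X,V)$.
\end{prop}

\begin{proof}
Let $b\colon V\to A$ be a finite morphism to an abelian variety. Choose $(x_0,y_0)\in Z$ with $h(y_0)$ very general. By Lemma \ref{separated} and Proposition \ref{key}, the set $h(Z_{x_0})$ is a point. By Lemma \ref{mukai}, the action of $\widehat A$ on $X$ through $(b\circ h)^*$ fixes $x_0$. By the rigidity lemma this action is trivial. Applying Lemma \ref{mukai} again, we see that $b\circ h$, and hence $h$, contracts every $Z_x$. Since $p_2(Z)=Y$, the morphism $\Phi^*h$ is surjective and determines $h$.
\end{proof}

For the converse we introduce the following condition:
\begin{equation}\label{star}
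r=m-n\in\{0,1\},\mbox{ and }\sA\mbox{ contains a fiber sheaf of an }r\mbox{-ruling of }Y.\tag{$*$}
\end{equation}

\begin{prop}\label{up}
If \eqref{star} holds, then $p_2(Z)=Y$, and $\Phi^*\colon\Sur(Y,V)\to\Sur(X,V)$ is bijective for all $V\in\sV$.
\end{prop}

\begin{proof}
Let $\pi\colon Y^\circ\to B$ be the ruling, so that $\dim B=n$. Choose an \'etale morphism $T\to B$ from an affine variety over which $\pi$ becomes a product, and whose image contains the point under the given fiber sheaf. That sheaf extends to a line bundle on $T\times\rp^r$, and so to a family $(F_t)_{t\in T}$ of fiber sheaves. After shrinking $T$, all the $F_t$ lie in $\sA$. Their supports are contained in $p_2(Z)$, whence $p_2(Z)=Y$.

Let $\sG\in\rd(T\times X)$ be the family $G_t=\Phi^R(F_t)$. As $T\to B$ is \'etale and $\rr\pi_*\sO_{Y^\circ}=\sO_B$, the natural maps
$$\Ext^*(\sO_t,\sO_t)\longrightarrow\Ext^*(F_t,F_t)\longrightarrow\Ext^*(G_t,G_t)$$
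are isomorphisms. By Corollary \ref{dominant}, a component of $\Supp\sG$ dominates both $T$ and $X$.

Let now $f\in\Sur(X,V)$. For very general $t$ the set $f(\Supp G_t)$ contains a very general point of $V$. It is therefore a point, by Lemma \ref{separated} and Proposition \ref{key}. The object $G_t$ depends only on the image $b\in B$ of $t$. Hence $\Supp\sG$ is the preimage of a closed subset $W\subset B'\times X$, where $B'$ is the image of $T$. The image of $W$ in $B'\times V$ has a single point over a very general point of $B'$. So there is a rational map $\varphi\colon B\dashrightarrow V$ with $f(W_b)=\{\varphi(b)\}$ for general $b$. These sets $W_b$ cover a dense subset of $X$, so $\varphi$ is dominant. The map $\varphi\circ\pi$ extends to a morphism $h\in\Sur(Y,V)$.

Finally, let $t$ be general, with image $b$, and let $x\in W_b$. Then $\RHom(E_x,F_t)=\RHom(\sO_x,G_t)\neq0$, so that $Z_x$ meets $\pi^{-1}(b)$. Therefore $(\Phi^*h)(x)=\varphi(b)=f(x)$. Such points $x$ are dense in $X$, and we conclude that $\Phi^*h=f$.
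\end{proof}

\section{Proofs}

\subsection{Varieties that are not uniruled}
For an equivalence one has $\sE^R\simeq\sE^L$, which is the starting point of \cite{Kaw}. For an embedding between varieties of equal dimension there is only a morphism $\sE^R\to\sE^L$, and we study its eigenvalues.

Let $L$ be a line bundle on a smooth variety $M$, and let $\gamma\colon G\to G\otimes L$ be a morphism in $\rd(M)$. By representing $\gamma$ on an injective resolution, we make $G$ a complex of modules over $\bigoplus_{j\geq0}L^{-j}$. Thus $G$ is the direct image of a complex on the total space of $L$, and $\gamma$ is induced by the tautological section. The support $\Sp(\gamma)$ of this complex is finite over $M$. Its fiber over $z\in M$ is the set of eigenvalues of $\gamma$ on the cohomology of $G\otimes\sO_z$.

If $\Sp(\gamma)$ lies in the zero section, then $\gamma$ is nilpotent on cohomology sheaves. If it misses the zero section, then $\gamma$ is an isomorphism. Moreover, the pair $(G,\gamma)$ splits as a direct sum according to the connected components of $\Sp(\gamma)$.

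\begin{prop}\label{sky}
If $n=m$ and $X$ is not uniruled, then $\sO_y\in\sA$ for some $y\in Y$.
\end{prop}

\begin{proof}
Consider the natural transformation $\gamma\colon\Phi^R\simeq\Phi^L\Phi\Phi^R\to\Phi^L$ given by the two counits. By the triangle identities, for any $F\in\rd(Y)$ the morphism $\Phi(\gamma_F)$ is the composition
\begin{equation}\label{through}
\Phi\Phi^RF\longrightarrow F\longrightarrow\Phi\Phi^LF.
\end{equation}
In particular $\gamma\neq0$. It comes from a morphism of kernels $\gamma\colon\sE^R\to\sE^L=\sE^R\otimes L$, where $L=\omega_X^{-1}\boxtimes\omega_Y$. Its transpose is a non-zero morphism $\theta\colon\sE\to\sE\otimes L$ with $\Sp(\theta)=\Sp(\gamma)$.

By Serre duality, the fibers of the complex $\rr p_{1*}(\sE^\vee\otimes\sE\otimes L)$ are isomorphic to $\RHom(\sO_x,\sO_x)^\vee[-n]$. So its cohomology sheaves are locally free, commute with base change, and vanish in negative degrees. Thus $\theta$ is a non-zero section of a line bundle on $X$ with fibers $\Hom(E_x,E_x\otimes\omega_Y)$. For general $x$ the morphism $\theta_x$ is then non-zero, and it pairs non-trivially with the generator $\Phi(u_x)$ of $\Ext^n(E_x,E_x)$. We apply Lemma \ref{trace} to the affine open subsets of $X$ on which $\omega_X$ is trivial. It shows that the part of $\Sp(\gamma)$ outside the zero section dominates $X$.

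By \cite[Corollary 0.3]{BDPP} the bundle $\omega_X$ is pseudoeffective, so it has a singular Hermitian metric with plurisubharmonic local weights $\phi$. The function $\psi(\lambda)=\log|\lambda|$ given by the dual metric on the total space of $\omega_X^{-1}$ is plurisubharmonic: locally it is $\log|w|+\phi(x)$, where $w$ is a fiber coordinate. The set $\{\phi=-\infty\}$ has measure zero. Hence there is a point $(x,y)$ with $\phi(x)>-\infty$ at which $\gamma$ has an eigenvalue $\lambda\neq0$.

The restriction of $\gamma$ to $X\times\{y\}$ is
$$\gamma_{\sO_y}\colon\Phi^R\sO_y\longrightarrow\Phi^L\sO_y\simeq\Phi^R\sO_y\otimes\omega_X^{-1}.$$
The set $\Sp(\gamma_{\sO_y})$ is a compact algebraic subset of the total space of $\omega_X^{-1}$. By the maximum principle, $\psi$ is constant, possibly equal to $-\infty$, on each of its connected components. The value on the component containing $\lambda$ is finite, so this component misses the zero section. It defines a non-zero direct summand $G$ of $\Phi^R\sO_y$, which $\gamma_{\sO_y}$ maps isomorphically onto a direct summand of $\Phi^L\sO_y$. By \eqref{through}, the object $\Phi(G)$ is a non-zero direct summand of $\sO_y$. Hence $\Phi(G)\simeq\sO_y$.
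\end{proof}

\subsection{Varieties with holomorphic forms}

\begin{lemma}\label{ruled}
Let $M$ be a smooth projective variety of dimension $k+1$. Then ${\rm Re}\,\beta_M$ takes a positive value on $\sH_k(M)$ if and only if $M$ is uniruled and $h^{k,0}(M)\neq0$. In this case $M$ has a $1$-ruling, and ${\rm Re}\,\beta_M(v)>0$ whenever $v_0\neq0$.
\end{lemma}

\begin{proof}
We use \eqref{table}. If $h^{k,0}(M)=0$, then ${\rm Re}\,\beta_M=0$. If $M$ is not uniruled, then $-c_1$ is the class of a closed positive current by \cite{BDPP}, and ${\rm Re}\,\beta_M\leq0$.

Suppose that $M$ is uniruled and $h^{k,0}(M)\neq0$. Holomorphic forms are pulled back from the base of the maximal rationally connected fibration (\emph{cf}. \cite[IV.3.8 and IV.5]{Kol2}). This base has therefore dimension $k$, and the fibration restricts to a $1$-ruling $M^\circ\to B$. As $c_1$ has degree two on the fibers, Fubini's theorem gives ${\rm Re}\,\beta_M(v)=\int_B[v_0,v_0]$.
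\end{proof}

\begin{prop}\label{forms}
If $h^{0,p}(X)\neq0$ for some $p\geq m-1$, then \eqref{star} holds.
\end{prop}

\begin{proof}
Set $k=m-1$, so that $n\in\{k,k+1\}$. By Proposition \ref{sky} we may assume that $X$ is uniruled if $n=k+1$. Then $p=k$ in both cases. By \eqref{table} and Lemma \ref{ruled}, the form ${\rm Re}\,\beta_X$ takes a positive value on $\sH_k(X)$. By \eqref{isometry} so does ${\rm Re}\,\beta_Y$, and hence $Y$ has a $1$-ruling $\pi\colon Y^\circ\to B$.

Choose a non-zero class $v\in H^{n,n-k}(X)$ and set $w=\Phi^H(v)\neq0$. If $n=k$, then ${\rm Re}\,\beta_X(v)>0$, and so $w_0\neq0$. If $n=k+1$, then ${\rm Re}\,\beta_X(v)=0$, and so $w_0=0$ by Lemma \ref{ruled}.

The Hochschild--Kostant--Rosenberg isomorphism, twisted by the square root of the Todd class, identifies $\Phi^H$ with the map induced by $\Phi$ on Hochschild homology (\cite[Theorem 1.2]{MS}). Thus $w$ corresponds to a non-zero class
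$$\xi=(\nu,\eta)\in HH_k(Y)\simeq\Ext^1_{Y\times Y}(\sO_\Delta,\omega_\Delta)\simeq H^0(Y,T_Y\otimes\omega_Y)\oplus H^1(Y,\omega_Y)$$
in the image of $HH_k(X)$, and $\nu=0$ if and only if $w_0=0$. The splitting above is given by the universal Atiyah class, so $\xi$ acts on $F\in\rd(Y)$ by
$$\xi_F=\nu\,\lrcorner\,{\rm at}(F)+\eta\cdot{\rm id}_F\colon F\longrightarrow F\otimes\omega_Y[1].$$
By the definition of the map $HH_k(X)\to HH_k(Y)$ (\cite[\S4]{CW}), the morphism $\xi_F$ factors through $\Phi\Phi^RF\otimes\omega_Y[1]$. Therefore $\xi_F=0$ for all $F\in\sB$.

Let $\ell$ be a general fiber of $\pi$. We have $\Omega^1_Y|_\ell\simeq\sO_\ell^{\oplus k}\oplus\omega_\ell$ and $\omega_Y|_\ell\simeq\omega_\ell$. Hence $\nu|_\ell\colon\Omega^1_Y|_\ell\to\omega_\ell$ is $s$ times the restriction of forms, for some $s\in\rc$. Write $\eta|_\ell=e\cdot{\rm at}(\sO_\ell(1))$ with $e\in\rc$. For $F\in\sB$, the complex $F|_\ell$ is a direct sum of shifts of sheaves, and the functoriality of the Atiyah class gives
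\begin{equation}\label{atiyah}
s\cdot{\rm at}(F')+e\cdot{\rm at}(\sO_\ell(1))\otimes{\rm id}_{F'}=0
\end{equation}
for each of these sheaves $F'$. We apply this to a generator $F$ of $\sB$. As $\ell$ is general, the cohomology sheaves of $F|_\ell$ are sums of line bundles and torsion sheaves, and we examine the two cases for $n$ in turn.

Suppose that $n=k$. Then $\nu\neq0$, so $s\neq0$. A torsion summand $F'$ would satisfy ${\rm at}(F')=0$, since $\sO_\ell(1)$ is trivial near its support. It would carry a connection, so it must be zero. A summand $\sO_\ell(d)$ satisfies $sd+e=0$. Hence $F|_\ell$ is a sum of shifts of a single line bundle $\sO_\ell(d)$. As the normal bundle of $\ell$ is trivial, we get
$$\RHom_Y(\sO_\ell(d+1),F)\simeq\RHom_\ell(\sO_\ell(d+1),F|_\ell)[-k]=0.$$
Thus $\sO_\ell(d+1)\in\sA$, and \eqref{star} holds with $r=1$.

Suppose that $n=k+1$. Then $s=0$ and $\eta\neq0$. Extend $\pi$ to a morphism $\overline\pi\colon\overline Y\to\overline B$ of smooth projective varieties, where $\overline Y\to Y$ is birational and an isomorphism over $Y^\circ$. We have $\overline\pi_*\omega_{\overline Y}=0$, and $R^1\overline\pi_*\omega_{\overline Y}\simeq\omega_{\overline B}$ by \cite[Proposition 7.6]{Kol1}. So $H^1(Y,\omega_Y)\simeq H^0(\overline B,R^1\overline\pi_*\omega_{\overline Y})$ is the space of sections of a line bundle, and $e\neq0$ for general $\ell$. By \eqref{atiyah} no line bundle occurs in $F|_\ell$, so $F|_\ell$ has finite support. A general point $y\in\ell$ then satisfies $\RHom(\sO_y,F)=0$. Thus $\sO_y\in\sA$, and \eqref{star} holds with $r=0$.
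\end{proof}

\subsection{Varieties of small dimension}

\begin{lemma}\label{small}
Under hypothesis {\rm (d)} of Theorem \ref{thm1} we have $p_2(Z)=Y$. If moreover $m=3$, then $q(X)\leq q(Y)$.
\end{lemma}

\begin{proof}
If $n=m$, the first claim follows from Corollary \ref{dominant}, applied to $\sE$ over an affine open subset of $X$. For the rest we use \eqref{table} with $k=1$.

Let $M$ be a threefold with K\"ahler class $\kappa$. On $H^{1,0}\oplus H^{3,2}$ the Hermitian form ${\rm Re}\,\beta_M$ is non-degenerate and $H^{3,2}$ is isotropic, so the signature is $(q(M),q(M))$. The space $H^{2,1}$ is orthogonal to this summand. By the Hodge--Riemann relations, the form is positive definite on the primitive part of $H^{2,1}$ and negative definite on its orthogonal complement $\kappa\wedge H^{1,0}$. So the negative index of ${\rm Re}\,\beta_M$ is $2q(M)$. For $n=m=3$ the inequality now follows from \eqref{isometry}.

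Let $X$ be an irregular surface and $m=3$. The form ${\rm Im}\,\beta_X$ is non-degenerate on the space $\sH_1(X)$, which has dimension $2q(X)$. By \eqref{isometry} and \eqref{table} it vanishes on the kernel of the map $v\mapsto(\Phi^Hv)_0\in H^{1,0}(Y)$. This map has therefore rank at least $q(X)>0$, and $q(X)\leq q(Y)$. The classes $\Phi^Hv$ vanish on $Y\setminus p_2(Z)$, whereas $H^1(Y,\rc)$ injects into the cohomology of any non-empty Zariski open subset. Hence $p_2(Z)=Y$.
\end{proof}

In the next proof we use the theorem of Nishi and Matsumura \cite{Mat}, as in \cite{PS}: if an abelian variety $P$ acts faithfully on $X$, then the induced homomorphism $P\to\Alb(X)$ has finite kernel.

\begin{prop}\label{irregularity}
Suppose that $p_2(Z)=Y$ and $q(X)\leq q(Y)$. Then $\Phi^*\colon\Sur(Y,C)\to\Sur(X,C)$ is bijective for every smooth projective curve $C$ of genus at least two.
\end{prop}

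\begin{proof}
Let $K$ be the kernel of the action of $\Pic^0(Y)$ on $X$, and set $P=\Pic^0(Y)/K$. Let $A$ be the dual of $K^0$, and let $a\colon Y\to A$ be the natural morphism. By Lemmas \ref{mukai} and \ref{graph} we obtain a morphism $\Phi^*a\colon X\to A$. It has the same image as $a$, so $\Alb(X)\to A$ is surjective. It is $P$-invariant, because $Z_{\alpha\cdot x}=Z_x$. Thus the image $P'\subset\Alb(X)$ of $P$ lies in the kernel of $\Alb(X)\to A$. Since
$$\dim A+\dim P'=q(Y)\geq q(X),$$
the group $P'$ is the identity component of this kernel.

Let $f\in\Sur(X,C)$. To show that $f$ is in the image of $\Phi^*$, we may assume by Stein factorization that $f$ is a fibration. Let $j\colon C\to J(C)$ be an Abel--Jacobi map. An abelian variety cannot dominate $C$, so $f$ contracts the orbits of $P$, and $\Alb(X)\to J(C)$ kills $P'$. Hence $N\cdot(j\circ f)=\varphi\circ\Phi^*a$ for some integer $N>0$ and some morphism $\varphi\colon A\to J(C)$.

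The image of $\varphi\circ a$ is the curve $N\cdot j(C)$, which generates $J(C)$. Let $Y\stackrel h\to D\stackrel\epsilon\to J(C)$ be the Stein factorization, so that $g(D)\geq g(C)$. Since $\epsilon\circ\Phi^*h=N\cdot(j\circ f)$, the morphism $\Phi^*h$ contracts the fibers of $f$. So $\Phi^*h=\delta\circ f$ for a surjection $\delta\colon C\to D$, which is an isomorphism by Hurwitz's formula. Thus $f=\Phi^*(\delta^{-1}\circ h)$. Injectivity is Proposition \ref{down}.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
In case (a) write $\sO_y=\Phi(G)$. The Serre functors satisfy $S_X\simeq\Phi^RS_Y\Phi$, so $G\otimes\omega_X[n]\simeq G[m]$ and $n=m$. Thus \eqref{star} holds. It also holds in cases (b) and (c), by Propositions \ref{sky} and \ref{forms}. In these three cases $\Phi^*$ is bijective by Proposition \ref{up}.

In case (d) the map $\Phi^*$ is defined and injective, by Lemma \ref{small} and Proposition \ref{down}. We may assume that $\Sur(X,V)$ is non-empty. By pulling back forms from an abelian variety we see that $h^{0,\dim V}(X)\neq0$. If $\dim V\geq m-1$, we are in case (c). Otherwise $m=3$ and $V$ is a curve, and we conclude by Lemma \ref{small} and Proposition \ref{irregularity}.

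Finally, a surjective morphism onto $V$ fails to be a fibration exactly when it factors through a normal finite cover $\epsilon\colon V'\to V$ of degree at least two. Since $V'\in\sV$ and $\Phi^*(\epsilon\circ h')=\epsilon\circ\Phi^*h'$, this happens for $h$ if and only if it happens for $\Phi^*h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Curves of genus $g\geq2$ belong to $\sV$, and the bijections of Theorem \ref{thm2} commute with isomorphisms of the base. Their inverses induce the required map $F^g_X\to F^g_Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We construct a threefold whose derived category contains two mutually orthogonal copies of $\rd(X_1)$, exchanged by an involution. We then take its product with $C$ and divide by the diagonal involution. The last step uses the following lemma (\emph{cf}. \cite{KPS} for more general statements).

\begin{lemma}\label{quotient}
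Let $\sigma$ be an involution of a smooth projective variety $M$ whose fixed locus has codimension at least two. Let $p\colon\widetilde M\to M$ be the blow-up of the fixed locus, and let $\rho\colon\widetilde M\to Y=\widetilde M/\sigma$ be the quotient. Then $Y$ is smooth and projective, and $\rho_*\circ\mathbf Lp^*$ is fully faithful on any full subcategory $\sC\subset\rd(M)$ such that $\RHom(\sigma^*\sC,\sC)=0$.
\end{lemma}

\begin{proof}
The fixed locus of $\sigma$ on $\widetilde M$ is the exceptional divisor $E$, so $Y$ is smooth and $\rho$ is flat. The scheme $\widetilde M\times_Y\widetilde M$ is the union of the diagonal and the graph of $\sigma$, which meet along $E$. For $F\in\sC$ and $\widetilde F=\mathbf Lp^*F$ this gives a triangle
$$\sigma^*\widetilde F(-E)\longrightarrow\rho^*\rho_*\widetilde F\longrightarrow\widetilde F.$$
Since $\rr p_*\sO(E)\simeq\sO_M$, for $F'\in\sC$ we have $\RHom(\sigma^*\widetilde F(-E),\widetilde{F'})\simeq\RHom(\sigma^*F,F')=0$. Hence the natural maps $\RHom(F,F')\to\RHom(\widetilde F,\widetilde{F'})\to\RHom(\rho_*\widetilde F,\rho_*\widetilde{F'})$ are isomorphisms.
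\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: a curve.}
Let $\Gamma$ be a curve of genus two, with hyperelliptic involution $\iota$ and Weierstrass points $w_1,\ldots,w_6$. For $D=\sum a_iw_i$ we linearize $\sO(D)$ as a subsheaf of the sheaf of rational functions. Then
$$\rr\Gamma(\Gamma,\sO(D))^\iota\simeq\rr\Gamma\big(\rp^1,\sO(d(D))\big),\qquad d(D)=\sum\lfloor a_i/2\rfloor.$$
Consider the divisors
\begin{align*}
A_1&=0,&A_2&=w_2-w_1-w_3-w_4,\\
B_1&=w_2-w_3-w_4,&B_2&=B_1+w_2-w_1-w_5-w_6.
\end{align*}
We have $d(A_2-A_1)=d(B_2-B_1)=-3$ and $d(A_1-A_2)=d(B_1-B_2)=-1$. Moreover, $d$ takes the value $-1$ on each of
\begin{align*}
A_1-B_1&=-w_2+w_3+w_4,&A_1-B_2&=-2w_2+w_1+w_3+w_4+w_5+w_6,\\
A_2-B_1&=-w_1,&A_2-B_2&=-w_2+w_5+w_6.
\end{align*}
In the equivariant derived category of $\Gamma$, set $\sT_A=\sO(A_1)\oplus\sO(A_2)[1]$ and $\sT_B=\sO(B_1)\oplus\sO(B_2)[1]$. As $h^1(\rp^1,\sO(-3))=2$, the Ext-algebras of $\sT_A$ and $\sT_B$ are concentrated in degree zero and isomorphic to the endomorphism algebra of $\sO_{\rp^1}\oplus\sO_{\rp^1}(1)$. Furthermore $\RHom(\sT_B,\sT_A)=0$.

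\smallskip
\emph{Step 2: a surface.}
Let $H=\langle\iota\rangle\times\langle\iota\rangle$ act on $S=\Gamma\times\Gamma$. The exchange of the factors $\sigma$ normalizes $H$, so it acts on the equivariant category $\rd^H(S)$. Set $\sT=\sT_A\boxtimes\sT_B$. Its Ext-algebra $\Lambda$ lies in degree zero and is isomorphic to that of the generator $\sT_Q=(\sO\oplus\sO(1))^{\boxtimes2}$ of $\rd(Q)$. Since $\sigma^*\sT=\sT_B\boxtimes\sT_A$, the K\"unneth formula shows that $\sT$ and $\sigma^*\sT$ are orthogonal in both directions. With Serre duality this gives
\begin{equation}\label{orth}
\RHom(\sigma^*\sT,\sT)=0,\qquad\RHom(\sigma^*\sT,\sT\otimes\omega_S)=0.
\end{equation}

\smallskip
\emph{Step 3: a threefold.}
Let $\pi\colon P=\rp_S(\sO_S\oplus\omega_S)\to S$, with $\pi_*\sO_P(1)=\sO_S\oplus\omega_S$ and with the natural actions of $H$ and $\sigma$. Let $\sC\subset\rd^H(P)$ be the thick subcategory generated by $\pi^*\sT$ and $\pi^*\sT(1)$. The projection formula and \eqref{orth} give $\RHom(\sigma^*\sC,\sC)=0$.

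We claim that $\sC\simeq\rd(X_1)$. The two generators define a semiorthogonal decomposition of $\sC$ into two copies of the category of perfect $\Lambda$-modules. Hence $\sC$ is determined by the quasi-isomorphism class of the gluing DG bimodule (\cite[\S3]{Or2}), which is
$$\RHom(\pi^*\sT,\pi^*\sT(1))\simeq\RHom(\sT,\sT)\oplus\RHom(\sT,\sT\otimes\omega_S).$$
By Serre duality, the cohomology of the second summand is the bimodule $\Lambda^\vee$ in degree two. A DG bimodule over $\Lambda$ with cohomology in a single degree is determined by that cohomology. So the gluing bimodule is $\Lambda\oplus\Lambda^\vee[-2]$. The same computation applies to $\sT_Q$ and $X_1\to Q$, where the two corresponding objects generate $\rd(X_1)$. This proves the claim.

Next we check that $\omega_P$ is locally trivial as an $H$-sheaf. Let an element of $H$ fix $z\in P$, and let $\varepsilon=\pm1$ be its determinant on the tangent space of $S$ at $\pi(z)$. It acts on the fiber $\rp^1$ by $[a:b]\mapsto[a:\varepsilon b]$, so its determinant on the tangent space of $P$ at $z$ is $\varepsilon^2=1$.

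As $\dim P=3$, by \cite[Theorem 1.2]{BKR} the Hilbert scheme $Y_1$ of $H$-clusters is a projective resolution of $P/H$, and the universal cluster defines an equivalence $\rd(Y_1)\simeq\rd^H(P)$. The involution $\sigma$ acts non-trivially on $Y_1$ and preserves the universal cluster, so the equivalence commutes with $\sigma^*$. We obtain an embedding $\rd(X_1)\simeq\sC\subset\rd(Y_1)$ with $\RHom(\sigma^*\sC,\sC)=0$.

\smallskip
\emph{Step 4: a fourfold.}
Let $\sigma$ act on $C$ by the hyperelliptic involution, and diagonally on $M=Y_1\times C$. The fixed locus has codimension at least two. The exterior product of the kernel of the previous embedding with the diagonal of $C$ defines a fully faithful functor $\rd(X_1\times C)\to\rd(M)$. Its image is generated by the objects $F\boxtimes G$ with $F\in\sC$ and $G\in\rd(C)$. By the K\"unneth formula it satisfies the hypothesis of Lemma \ref{quotient}. We get a fully faithful functor $\rd(X_1\times C)\to\rd(Y)$, where $Y$ is a smooth projective model of $M/\sigma$.

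It remains to see that $Y$ is rational. An equivariant vector bundle descends to the quotient over the locus where a finite group acts freely. Since $P\times C$ is birational to a linearized line bundle over $S\times C$, the variety $Y$ is birational to $\rp^1\times(\rp^1\times\rp^1\times C)/\sigma$. The exchange of the factors acts linearly on $\mathbf A^2\subset\rp^1\times\rp^1$, so the last quotient is birational to $\mathbf A^2\times C/\sigma=\mathbf A^2\times\rp^1$.
\end{proof}

\section{Applications to the fundamental group}

The following extends the application given in \cite[\S5]{Lom} for equivalences.

\begin{cor}
Assume the hypotheses of Theorem \ref{thm1} and let $g\geq2$. Then the fundamental group of a compact Riemann surface of genus $g$ is a quotient of $\pi_1(X)$ if and only if it is a quotient of $\pi_1(Y)$.
\end{cor}

\begin{proof}
By Beauville's appendix to \cite{Cat}, a smooth projective variety has such a quotient exactly when it carries an irrational pencil of genus at least $g$. Now apply Theorem \ref{thm1}.
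\end{proof}

By contrast, in Theorem \ref{thm3} the group $\pi_1(X_1\times C)$ is a surface group of genus $g$, while $Y$ is simply connected and has the same dimension.

\section{Sharpness of the hypotheses}\label{secsharp}

Let $A$ be an abelian variety of any dimension $d\geq0$, and let $C$ and $Y$ be as in Theorem \ref{thm3}. In each of the following embeddings the source has an irrational pencil of genus $g\geq2$, and the target has none.

\begin{enumerate}
\item The embedding $\rd(X_1\times C\times A)\to\rd(Y\times A)$ relates varieties of the same dimension $d+4$. So uniruled varieties cannot be allowed in (b) in any dimension at least four, and the bound in the first half of (d) is optimal.
\item By composing with the pullback along $X_1\times C\to Q\times C$, we embed the category of the irregular threefold $Q\times C$ into that of the fourfold $Y$. So the second half of (d) does not extend to the next dimension.
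\item Let $Y'$ be the blow-up of $\rp^3$ along an embedded copy of $C$. The blow-up formula gives an embedding $\rd(C\times A)\to\rd(Y'\times A)$, and $h^{0,p}(C\times A)\neq0$ for $p=\dim(Y'\times A)-2$. So the bound in (c) is optimal, and (b) fails when the dimensions differ by two.
\end{enumerate}

We do not know whether (b) can be extended to $\dim Y=\dim X+1$. By (c) and (d), the answer is positive if $p_g(X)>0$ or if $X$ is an irregular surface.

\begin{thebibliography}{BDPP}

\bibitem[Ab]{Ab} R. Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

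\bibitem[CW]{CW} A. C\u{a}ld\u{a}raru and S. Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. \textbf{16} (2010).

\bibitem[Cat]{Cat} F. Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, with an appendix by A. Beauville, Invent. Math. \textbf{104} (1991).

\bibitem[CL]{CL} F. Caucci and L. Lombardi, \emph{Irregular fibrations of derived equivalent varieties}, arXiv:2207.14081.

\bibitem[CLP]{CLP} F. Caucci, L. Lombardi and G. Pareschi, \emph{Derived invariance of the Albanese relative canonical ring}, arXiv:2206.10739.

\bibitem[dJO]{dJO} A. J. de Jong and M. Olsson, \emph{Point objects on abelian varieties}, preprint (2022).

\bibitem[Huy]{Huy} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

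\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer, 1971.

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002).

\bibitem[KO]{KO} K. Kawatani and S. Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, preprint (2015).

\bibitem[Kol1]{Kol1} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem[Kol2]{Kol2} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KPS]{KPS} A. Krug, D. Ploog and P. Sosna, \emph{Derived categories of resolutions of cyclic quotient singularities}, Q. J. Math. \textbf{69} (2018).

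\bibitem[LLZ]{LLZ} C. Li, X. Lin and X. Zhao, \emph{Fully faithful functors, skyscraper sheaves, and birational equivalence}, arXiv:2402.12573.

\bibitem[Lom]{Lom} L. Lombardi, \emph{Derived equivalence and fibrations over curves and surfaces}, arXiv:1803.08656.

\bibitem[MS]{MS} E. Macr\`i and P. Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, with an appendix by S. Mehrotra, Int. Math. Res. Not. (2009).

\bibitem[Mat]{Mat} H. Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. \textbf{34} (1963).

\bibitem[Muk]{Muk} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

\bibitem[Mum]{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969).

\bibitem[Ola]{Ola} N. Olander, \emph{Ample line bundles and generation time}, J. Reine Angew. Math. \textbf{800} (2023).

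\bibitem[Or1]{Or1} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997).

\bibitem[Or2]{Or2} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016).

\bibitem[Pir]{Pir} D. Pirozhkov, \emph{Stably semiorthogonally indecomposable varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023).

\bibitem[PS]{PS} M. Popa and C. Schnell, \emph{Derived invariance of the number of holomorphic $1$-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\end{thebibliography}

\end{document}
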